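\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ps}[2]{#1[\![#2]\!]}
\newcommand{\ls}[2]{#1(\!(#2)\!)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
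\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Multiplicative degeneration without G-functions]{Zilber--Pink for curves in $Y(1)^n$ with multiplicative degeneration, without G-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Daw and Orr's theorem that the Zilber--Pink conjecture holds for curves in $Y(1)^n$, defined over $\Qbar$, on which the coordinates have a common pole.
The underlying height bound is obtained from classical $q$-expansions, a Wronskian and one application of Siegel's lemma.
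The theory of G-functions is not used.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Zilber--Pink conjecture} governs the unlikely intersections between a subvariety of a Shimura variety and the special subvarieties.
For curves in a power of the modular curve $Y(1) \cong \AAA^1$, it reads as follows.

\begin{conjecture} \label{ZP}
Let $C \subset Y(1)^n$ be an irreducible Hodge generic curve.
Then only finitely many points of $C$ belong to special subvarieties of codimension at least~$2$.
\end{conjecture}

Here a \defterm{special subvariety} is an irreducible component of a locus cut out by modular equations $\Phi_M(x_i,x_k)=0$ with $i \neq k$, and by equations $x_i=a$ with $a$ a CM $j$-invariant.
It is \defterm{strongly special} if no coordinate is constant on it.
A curve is \defterm{Hodge generic} if the only special subvariety containing it is $Y(1)^n$.

Habegger and Pila \cite{HP12} proved the conjecture for curves over $\Qbar$ which satisfy an asymmetry condition on the degrees of their coordinates.
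Daw and Orr replaced asymmetry by a condition at the boundary.
In their terminology, $C$ \defterm{intersects infinity} if $(\infty,\dotsc,\infty)$ lies in the closure of $C$ in $(\PP^1)^n$.

\begin{theorem}[{\cite[Theorem~1.3]{DO22}}] \label{main}
Let $C \subset Y(1)^n$ be an irreducible Hodge generic curve, defined over $\Qbar$, which intersects infinity.
Then only finitely many points of $C$ belong to special subvarieties of codimension at least~$2$.
\end{theorem}

The purpose of this article is to give \textbf{a simpler proof of Theorem~\ref{main}}.
No result of \cite{DO22} is used.
Apart from textbook facts, we quote four theorems, stated in Section~\ref{subsec:quoted}.
Of these, only Siegel's lemma enters the proof of the height bound, Proposition~\ref{height}.

\subsection{Bounds for heights and Galois orbits}

The difficulty in Theorem~\ref{main} lies with the following points.

\begin{definition}
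A point $s=(s_1,\dotsc,s_n) \in C(\Qbar)$ is \defterm{modular of level $(M,N)$} if
\begin{equation} \label{eqn:modular}
\Phi_M(s_{i_1},s_{i_2}) = \Phi_N(s_{i_3},s_{i_4}) = 0
\end{equation}
for two different $2$-element subsets $\{i_1,i_2\}$, $\{i_3,i_4\}$ of $\{1,\dotsc,n\}$, and none of $s_{i_1},\dotsc,s_{i_4}$ is CM.
\end{definition}

We shall prove the height and Galois bounds of \cite{DO22} in the following form.

\begin{theorem} \label{bounds}
Let $C$ be as in Theorem~\ref{main}.
Every modular point $s \in C(\Qbar)$ of level $(M,N)$ satisfies
\[ h(s) \ll [\QQ(s):\QQ]^{16n+4}, \qquad \max\{M,N\} \ll [\QQ(s):\QQ]^{32n+10}, \]
where the implied constants depend only on $C$.
\end{theorem}

The idea is as follows.
Expanding $E_6/E_4$ and $E_2$ in each coordinate, at the point of $C$ at infinity, gives $2n$ power series with algebraic integer coefficients.
At each place where a modular point $s$ of degree $D$ is close to infinity, the values of these series satisfy one of $O(D)$ polynomial relations, each of height $O(h(s)+\log 2MN)$.
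Together with the value of a function on $C$ at $s$, each relation defines a subvariety of codimension \emph{two} in $\AAA^{2n+1}$.
Because the codimension is two, Siegel's lemma provides an integer polynomial of degree $O(D^2)$ which vanishes on all these subvarieties and whose height is a small fraction of theirs.
Substituting our series into this polynomial gives a non-zero power series with small coefficients, which vanishes at $s$ wherever $s$ is close to infinity.
The product formula, applied to its first non-zero coefficient, bounds $h(s)$.

\subsection{Comparison with previous proofs}

Daw and Orr follow Andr\'e's method \cite[Ch.~X]{And89}, in which the height bound comes from the theorem of Bombieri and Andr\'e on global relations between values of G-functions (\cite{Bom81}, \cite[Ch.~VII]{And89}).
The extensions of their work in \cite{DO23,Pap24,DOP25} also use G-functions.
We retain several ideas from \cite{And89,DO22}: expanding at infinity, treating all finite places at once, and using the second isogeny to eliminate $\pi$ at the archimedean places.
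In particular, Lemma~\ref{one-isogeny}(ii) is the complex period relation of \cite[Section~4]{DO22}, written in terms of Eisenstein series.
The passage from heights to finiteness is that of Habegger and Pila \cite{HP12}, following the strategy of Pila and Zannier \cite{PZ08}.

The main simplification is that the Bombieri--Andr\'e theorem is replaced by the direct argument of Sections \ref{subsec:aux} and~\ref{subsec:height}.
This argument accepts relations which vary with the place, and it accepts a parameter which is ramified at infinity.
Consequently we can work at a single point of the original curve.
The Galois cover of \cite[Section~5]{DO22}, its multiple base points and the generic isogenies between the resulting families all disappear.
We also need no semiabelian schemes, de Rham cohomology, rigid geometry or Mumford--Tate groups.

The closest precedent for our Diophantine step is the interpolation theorem of \cite[Section~2]{OAI26}.
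Papas \cite{Pap26} used a version of it to prove Conjecture~\ref{ZP} for $n=3$, and for general $n$ to treat the case where the two pairs in \eqref{eqn:modular} overlap, with no boundary hypothesis.
Those works already exploit the heights of the coefficients of the relations (compare Lemma~\ref{one-isogeny} with \cite[Section~4]{Pap26}), a multiplicity estimate and a count of conditions in codimension two.
The auxiliary polynomial of \cite{OAI26} is made small at the point under study.
It might vanish there, and this is handled by a descent through subvarieties, using effective ideal membership and arithmetic intersection bounds.
Our polynomial is made to vanish at the point, and the non-zero number is a Taylor coefficient, so no descent is required.

The remaining tools are classical.
Lemma~\ref{monodromy} is a known consequence of Andr\'e's normality theorem \cite{And92}, for which we include a direct proof.
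Proposition~\ref{zero-estimate} is an instance of the method of bounding multiplicities by Fuchs's relation, as in \cite{BB85}.
The use of symmetric functions in Lemma~\ref{one-isogeny} follows the usual treatment of the modular equation \cite[\S\S11--12]{Cox13}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the results which we quote.
In Section~\ref{sec:series}, we define the power series and prove a zero estimate for them.
Section~\ref{sec:relations} constructs the relations at modular points.
Theorems \ref{bounds} and~\ref{main} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries} \label{sec:prelim}

Constants implied by $\ll$ and $O(\cdot)$ depend at most on $C$ and on the choices made, once and for all, in Section~\ref{sec:series}.

\subsection{Embeddings and heights}

Let $L$ be a number field of degree $D$.
By an \defterm{embedding} of $L$ we mean a homomorphism $\iota \colon L \to \CC_\iota$, where $\CC_\iota$ is $\CC$ or some $\CC_p$, with its standard absolute value.
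Exactly $D$ embeddings are archimedean.
A superscript $\iota$ indicates that $\iota$ is applied to a number, or to the coefficients of a polynomial or series.
The product formula says that $\prod_\iota \abs{a^\iota}=1$ for $a \in L^\times$.
The height of a tuple is
\[ h(a_1,\dotsc,a_k) = \frac1D \sum_\iota \log\max\{1,\abs{a_1^\iota},\dotsc,\abs{a_k^\iota}\}. \]
The height of a polynomial or linear equation is that of its tuple of coefficients.

\subsection{Modular forms}

Let $\cH$ be the upper half-plane, let $\cF$ be the standard closed fundamental domain for $\SL_2(\ZZ)$, and put $q=e^{2\pi\ii\tau}$.
We use the same letter for a function of $\tau$ and for its $q$-expansion.
Let $E_2,E_4,E_6 \in 1+q\ps{\ZZ}{q}$ be the Eisenstein series and $\Delta$ the normalised discriminant, so that $j=E_4^3/\Delta=1728+E_6^2/\Delta$.
Put
\[ W = E_6/E_4 \in 1+q\ps{\ZZ}{q}, \qquad \kappa = 6/(\pi\ii). \]
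The function $W$ is finite and non-zero wherever $j \neq 0,1728$.
The functions $W$ and $E_2^* = E_2-3/(\pi\Imag\tau)$ transform with weight~$2$.
Equivalently, for $\gamma=\smat abcd \in \SL_2(\ZZ)$,
\begin{equation} \label{eqn:transformation}
W(\gamma\tau) = (c\tau+d)^2W(\tau), \quad E_2(\gamma\tau) = (c\tau+d)^2E_2(\tau)+\kappa c(c\tau+d).
\end{equation}

The series $1/j \in q+q^2\ps{\ZZ}{q}$ has a compositional inverse $\theta$ with integer coefficients.
Call $q \in \CC_p$ \defterm{small} if $0<\abs{q}<1$, and call $q \in \CC$ \defterm{small} if $0<\abs{q}<e^{-2\pi}$.
In either case, the series $j$, $W$ and $E_2$ converge at small $q$, and $j$ is injective on the set of small $q$ (over $\CC_p$, because $\theta(1/j(q))=q$).

Let $\cM_M$ be the set of $2 \times 2$ integer matrices with coprime entries and determinant~$M$.
Its subset $\cT_M$ of matrices $\smat ab0d$ with $0 \leq b<d$ is a system of representatives for $\SL_2(\ZZ)\backslash\cM_M$.
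The modular polynomial $\Phi_M \in \ZZ[X,Y]$ is given by
\begin{equation} \label{eqn:Phi}
\Phi_M(j(\tau),Y) = \prod_{g \in \cT_M} (Y-j(g\tau)).
\end{equation}
The following is a form of \cite[Lemma~5.2]{HP12}.

\begin{lemma} \label{entries}
If $\tau_1,\tau_2 \in \cF$ and $\Phi_M(j(\tau_1),j(\tau_2))=0$, then $\tau_2=g\tau_1$ for some $g \in \cM_M$ whose entries are $O(M^2)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Phi}, we have $\tau_2=g\tau_1$ for some $g=\smat abcd \in \cM_M$.
If $c=0$, then $ad=M$ and $b=d\Real\tau_2-a\Real\tau_1$, which suffices.
If $c \neq 0$, then both factors in $(c\tau_1+d)(c\tau_2-a)=-M$ have absolute value at least $\sqrt3/2$, so both are $O(M)$.
Taking imaginary and then real parts shows that $c$, $d$, $a$ are $O(M)$.
Finally $b=(ad-M)/c$.
\end{proof}

\subsection{Results from the literature} \label{subsec:quoted}

The first result is Siegel's lemma, in the relative form due to Bombieri and Vaaler.

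\begin{theorem}[{see \cite[Theorem~2.9.19]{BG06}}] \label{siegel}
Consider $A$ homogeneous linear equations in $B$ unknowns, each of height at most $H$, with coefficients in a number field of degree $D$.
If $B \geq 2DA$, then they have a non-zero solution $x \in \ZZ^B$ with
\[ h(x) \leq \frac{2DA}{B}(H+\log B). \]
\end{theorem}

The second is the isogeny estimate of Masser and W\"ustholz \cite{MW90}, as refined by Gaudron and R\'emond.

\begin{theorem} \label{isogeny}
If $a$, $b$ are non-CM elements of a number field of degree $D$ and $\Phi_M(a,b)=0$, then $M \ll D^2(h(a)+\log 2D)^2$, with an absolute implied constant.
\end{theorem}

Indeed, \cite[Th\'eor\`eme~1.4]{GR14} gives this bound for the least degree of an isogeny between the corresponding elliptic curves, since the stable Faltings height of the first curve is at most $h(a)/12+O(1)$ \cite[Proposition~2.1]{Sil86}.
Between non-CM curves, a cyclic isogeny has least degree.

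The third is Habegger and Pila's version of the Pila--Wilkie theorem.

\begin{theorem}[{\cite[Corollary~7.2]{HP16}}] \label{counting}
Let $\cZ \subset \RR^k \times \RR^l$ be definable in $\RR_{\mathrm{an},\exp}$ and let $\epsilon>0$.
There is a constant $c>0$ such that the following holds for all $T \geq 1$.
Suppose that, for more than $cT^\epsilon$ points $y \in \RR^l$, there exists $x \in \ZZ^k \cap [-T,T]^k$ with $(x,y) \in \cZ$.
Then there is a continuous path $[0,1] \to \cZ$ whose projection to $\RR^k$ is semialgebraic and whose projection to $\RR^l$ is non-constant.
\end{theorem}

The last disposes of CM coordinates, as it does in \cite{DO22}.

\begin{theorem}[{\cite[Theorem~2]{HP12}}] \label{CM}
An irreducible Hodge generic curve in $Y(1)^n$, defined over $\Qbar$, has only finitely many points on special subvarieties of codimension at least $2$ which are not strongly special.
\end{theorem}

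\section{Power series and periods} \label{sec:series}

From now on, $C$ is as in Theorem~\ref{main}.
Let $\ov C$ be its smooth projective model.
We regard smooth points of $C$ as points of $\ov C$.
By hypothesis, the coordinate functions $x_1,\dotsc,x_n$ have a common pole $s_0 \in \ov C(\Qbar)$.

\subsection{Expansions at infinity}

By Riemann--Roch, there is a non-constant function $z \in \Qbar(C)$ whose only zero on $\ov C$ is $s_0$.
Let $m$ be the order of this zero, which is also the degree of $z$.
Let $K \subset \CC$ be a number field which contains the $m$-th roots of unity and over which $C$, $s_0$ and $z$ are defined.
After scaling $z$, we have $z=t^m$ for a uniformiser $t$ of the completed local ring at $s_0$, and $K(C) \subset \ls Kt$.

Let $w_i \in t\ps Kt$ be the expansion of $1/x_i$.
These series are algebraic over $K(t)$.
By Eisenstein's theorem, there is therefore a positive integer $b$ such that $w_i(bt) \in t\ps{\cO_K}{t}$ for all $i$.
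Replacing $t$ by $t/b$ and $z$ by $z/b^m$, we may assume that $b=1$.
Define
\[ \tilde q_i = \theta \circ w_i, \qquad F_i = W \circ \tilde q_i, \qquad G_i = E_2 \circ \tilde q_i \qquad \text{in } \ps{\cO_K}{t}. \]
Thus $(1/j) \circ \tilde q_i=w_i$ and $F_i(0)=G_i(0)=1$.

Fix $r \in (0,1)$ so small that, at every archimedean embedding of $K$ and on a neighbourhood of the disc $\abs t \leq r$, these series converge, the above identities hold as identities of functions, and
\[ \abs{\tilde q_i}<e^{-2\pi}, \qquad \abs{F_i} \leq 2, \qquad \abs{G_i} \leq 2. \]
At non-archimedean embeddings, the identities hold on $\abs t<1$, because all the coefficients are integral.
Put $r_\iota=r$ if $\iota$ is archimedean and $r_\iota=1$ otherwise.

\begin{lemma} \label{parameter}
The following holds for all but finitely many $s \in C(\Qbar)$.
If $\iota$ is an embedding of $K(s)$ with $\abs{z(s)^\iota}<r_\iota^m$, then $z(s)^\iota$ has an $m$-th root $\xi \in \CC_\iota$ such that, for all $i$, the number $q_i=\tilde q_i^{\,\iota}(\xi)$ is small and $j(q_i)=s_i^\iota$.
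\end{lemma}

\begin{proof}
Let $R \in K(z)[T_0,\dotsc,T_n]$ be the norm, from $K(C)$ to $K(z)$, of the linear form $T_0-\sum_i T_i/x_i$.
As $K(C)$ is dense in $\ls Kt$, the substitutions $t \mapsto \zeta t$ with $\zeta^m=1$ give $m=[K(C):K(z)]$ distinct $K(z)$-embeddings of $K(C)$.
Hence
\[ \Bigl(T_0-\sum_i T_i/x_i\Bigr)R' = R = \prod_{\zeta^m=1}\Bigl(T_0-\sum_i w_i(\zeta t)T_i\Bigr) \]
for some $R' \in K(C)[T_0,\dotsc,T_n]$.
Discard the singular points of $C$ and the poles of $z$, of the $1/x_i$ and of the coefficients of $R'$.
Evaluate the first equality at $s^\iota$ and the second at an $m$-th root of $z(s)^\iota$.
We obtain two factorisations of the same polynomial over $\CC_\iota$.
By unique factorisation, some $m$-th root $\xi$ of $z(s)^\iota$ satisfies $w_i^\iota(\xi)=1/s_i^\iota$ for all $i$.
This $\xi$ has the required properties.
\end{proof}

\subsection{Periods and monodromy}

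For the rest of Section~\ref{sec:series}, we work over $\CC$.
Let $S \subset \ov C(\CC)$ be the finite set consisting of the zeros and poles of $dz$ and the points at which some $x_i$ equals $0$, $1728$ or $\infty$.
Let $\tilde U$ be the universal cover of $U=\ov C(\CC) \setminus S$.
For each $p \in S$, fix a local coordinate $u$ (with $u=t$ at $s_0$), a small slit disc around $p$ and a lift of this slit disc to $\tilde U$.

Since $j$ is a covering map away from $0$ and $1728$, there are holomorphic functions $\tau_i \colon \tilde U \to \cH$ with $j(\tau_i)=x_i$.
We choose them so that $e^{2\pi\ii\tau_i}=\tilde q_i(t)$ on the slit disc at $s_0$.
Choose a holomorphic square root $\omega_i$ of $W(\tau_i)$ and put
\[ \eta_i = -\frac{E_2(\tau_i)}{\kappa\omega_i}, \qquad
\Omega_i = \begin{pmatrix} \tau_i\omega_i & \tau_i\eta_i-1/\omega_i \\ \omega_i & \eta_i \end{pmatrix}. \]
Then $\Omega=(\Omega_1,\dotsc,\Omega_n)$ is a holomorphic map from $\tilde U$ to $\gG=\SL_2(\CC)^n$.
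On the slit disc at $s_0$, we have
\begin{equation} \label{eqn:FG}
F_i = \omega_i^2, \qquad G_i = -\kappa\omega_i\eta_i.
\end{equation}

Let $\gamma=\smat abcd \in \SL_2(\ZZ)$.
By \eqref{eqn:transformation}, replacing $(\tau_i,\omega_i)$ by $(\gamma\tau_i,(c\tau_i+d)\omega_i)$ replaces $\eta_i$ by $(c\tau_i+d)\eta_i-c/\omega_i$, and so replaces $\Omega_i$ by $\gamma\Omega_i$.
Every deck transformation of $\tilde U$ acts on $(\tau_i,\omega_i)$ in this way, for a unique $\gamma$.
Thus the deck group acts on $\Omega$ by left multiplication, through a subgroup $\Gamma \subset \SL_2(\ZZ)^n$.

Consider the slit disc at $p \in S$.
If $x_i(p) \neq \infty$, then $\tau_i$ is a convergent power series in $u^{1/6}$ with constant term in $\cH$, because the ramification indices of $j$ divide~$6$.
If $x_i(p)=\infty$, then, for some $\gamma \in \SL_2(\ZZ)$, the function $e^{2\pi\ii\gamma\tau_i}$ is holomorphic in $u$ and vanishes at $0$.
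In that case $\gamma\tau_i$ is a multiple of $\log u$ plus a holomorphic function.
We read off two facts.
\begin{enumerate}[(a)]
\item The entries of $\Omega_i$ are polynomials in $\log u$ whose coefficients are meromorphic functions of $u^{1/12}$ near $0$.
\item As $u \to 0$, the function $(1+\abs{\tau_i})^{12}\abs{\Delta(\tau_i)}$ is bounded. It tends to $0$ if $x_i(p)=\infty$.
\end{enumerate}

\begin{lemma} \label{monodromy}
The image of $(z,\Omega) \colon \tilde U \to \CC \times \gG$ is Zariski dense.
In particular, $\tau_1,\dotsc,\tau_n$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
The image is stable under $\Gamma$ and $z$ is non-constant, so it suffices to show that $\Gamma$ is Zariski dense in $\gG$.
Let $\mathfrak h \subset \mathfrak{sl}_2^n$ be the Lie algebra of its Zariski closure.
Since $x_i$ is a non-constant morphism, it maps $\pi_1(U)$ to a subgroup of finite index in $\pi_1(\CC \setminus \{0,1728\})$.
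So each projection of $\Gamma$ has finite index in $\SL_2(\ZZ)$, and each projection $\mathfrak h \to \mathfrak{sl}_2$ is surjective.
Consequently $\mathfrak h$ has trivial radical, and each projection is an isomorphism on one simple factor of $\mathfrak h$ and zero on the others.

Suppose that $\mathfrak h \neq \mathfrak{sl}_2^n$.
Then two projections, say the first two, correspond to the same simple factor.
They differ by an automorphism of $\mathfrak{sl}_2$, that is, by conjugation by some $g \in \GL_2(\CC)$.
As $\Gamma$ normalises $\mathfrak h$, we have $\gamma_2g=\pm g\gamma_1$ for every $\gamma \in \Gamma$, the sign depending on $\gamma$.
These are linear equations for $g$ with rational coefficients, so we may take $g \in \GL_2(\QQ)$.
They imply that the holomorphic function
\[ \det\left( \binom{\tau_2}{1},\ g\binom{\tau_1}{1} \right)^{12} \Delta(\tau_1)\Delta(\tau_2) \]
is invariant under the deck group.
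By (b), it extends holomorphically to the compact curve $\ov C(\CC)$ and vanishes at $s_0$.
Hence it is zero, and $\tau_2=g\tau_1$.
This forces $\det g>0$ and $\Phi_M(x_1,x_2)=0$ for some $M$, which is impossible as $C$ is Hodge generic.
\end{proof}

\subsection{A zero estimate}

Write $\underline Y$ for the list of variables $Y_1,Z_1,\dotsc,Y_n,Z_n$ and $\underline F$ for the list of series $F_1,G_1,\dotsc,F_n,G_n$.

\begin{proposition} \label{zero-estimate}
Let $\ell \geq 1$ and let $P \in \CC[X,\underline Y]$ be non-zero, of total degree at most $\ell$.
Then $\phi=P(t^m,\underline F) \in \ps\CC t$ is non-zero and $\ord_{t=0}\phi \ll \ell^{8n+2}$.
\end{proposition}

\begin{proof}
By \eqref{eqn:FG}, $\phi$ is the expansion at $s_0$ of $f_1(z,\Omega)$, where $f_1$ is a function on $\CC \times \gG$ given by a polynomial of degree at most $2\ell$ in the $4n+1$ coordinates.
We have $f_1 \neq 0$ because the map $(\omega,\eta) \mapsto (\omega^2,-\kappa\omega\eta)$ is dominant.
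Extend $f_1$ to a basis $f_1,\dotsc,f_\mu$ of the span $V$ of its left translates under $\gG$.
Translation does not increase degrees, so $\mu \ll \ell^{4n+1}$.

By Lemma~\ref{monodromy}, the functions $\phi_k=f_k(z,\Omega)$ are linearly independent.
Thus $\phi \neq 0$, and the Wronskian
\[ \cW = \det\bigl( d^{\,\nu-1}\phi_k/dz^{\nu-1} \bigr)_{1 \leq \nu,k \leq \mu} \]
is a non-zero holomorphic function on $\tilde U$.
A deck transformation multiplies $\cW$ by the determinant of an element of $\gG$ acting on $V$.
As $\gG$ has no non-trivial characters, $\cW$ descends to $U$.

For $p \in S$ and a function with an expansion as in (a), let $\ord_p$ denote the least exponent of $u$ which occurs.
We have $\ord_p\phi_k \geq -O(\ell)$, and $d/dz$ lowers $\ord_p$ by at most a constant.
Expanding the determinant gives
\[ \ord_p\cW \geq \ord_p\phi_1-O(\mu\ell+\mu^2). \]
In particular, $\cW$ is meromorphic on $\ov C(\CC)$.
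Its divisor has degree $0$ and it has no poles in $U$, so
\[ 0 \geq \sum_{p \in S}\ord_p\cW \geq \ord_{t=0}\phi-O(\mu\ell+\mu^2). \qedhere \]
\end{proof}

\section{Relations at modular points} \label{sec:relations}

In this section, we find polynomial relations between the values of $W$ and $E_2$ at isogenous points, and bound their heights.

\subsection{Relations from one isogeny}

\begin{lemma} \label{one-isogeny}
Let $s_1,s_2$ be non-CM elements of a number field $L$ with $\Phi_M(s_1,s_2)=0$.
There exist $\alpha \in L^\times$ and $\beta \in L$, of height $O(h(s_1)+\log 2M)$, such that
\[ \Lambda = \alpha Y_1Z_2-Y_2Z_1-\beta Y_1Y_2 \]
has the following properties.
\begin{enumerate}[(i)]
\item Let $\iota$ be a non-archimedean embedding of $L$, and suppose that $s_i^\iota=j(q_i)$ with $q_1,q_2$ small.
Then $\Lambda^\iota=0$ at the point $Y_i=W(q_i)$, $Z_i=E_2(q_i)$.
\item Let $\iota$ be an archimedean embedding of $L$, and suppose that $s_i^\iota=j(\tau_i)$, where $\tau_1 \in \cH$ and $\tau_2=g\tau_1$ with $g=\smat abcd \in \cM_M$.
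Then
\[ M(\Lambda^\iota)^2 = \kappa^2c^2\alpha^\iota Y_1Y_2 \]
at the point $Y_i=W(\tau_i)$, $Z_i=E_2(\tau_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We obtain $\alpha$ and $\beta$ from the values of three modular functions of level $M$.
For $g=\smat abcd \in \cM_M$, put $J_g(\tau)=M/(c\tau+d)^2$ and
\begin{align*}
E_{2,g}(\tau) &= J_g(\tau)E_2^*(g\tau)-E_2^*(\tau) = J_g(\tau)E_2(g\tau)-E_2(\tau)-\frac{\kappa c}{c\tau+d}, \\
E_{k,g}(\tau) &= J_g(\tau)^{k/2}E_k(g\tau) \qquad (k=4,6).
\end{align*}
The functions
\[ f_{2,g} = M^3\frac{E_{2,g}E_4E_6}{\Delta}, \qquad f_{4,g} = M^3\frac{E_{4,g}E_4^2}{\Delta}, \qquad f_{6,g} = M^3\frac{E_{6,g}E_6}{\Delta} \]
are holomorphic on $\cH$.
For $\gamma \in \SL_2(\ZZ)$, they satisfy $f_{k,\gamma g}=f_{k,g}$ and $f_{k,g} \circ \gamma=f_{k,g\gamma}$.

\medskip

\emph{Algebraicity.}
Write $\zeta_d=e^{2\pi\ii/d}$.
For $g \in \cT_M$, we have $J_g=a/d$ and $e^{2\pi\ii g\tau}=\zeta_d^bq^{a/d}$.
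Hence $f_{k,g} \in q^{-1}\ps{\ZZ[\zeta_M]}{q^{1/M}}$, and the automorphisms of $\ZZ[\zeta_M]$ permute the pairs of series $(j \circ g,f_{k,g})$.
Therefore the coefficients of
\[ \prod_{g \in \cT_M}(Y-f_{k,g}) \qquad \text{and} \qquad \sum_{g \in \cT_M} f_{k,g}\,\frac{\Phi_M(j,Y)}{Y-j \circ g}, \]
as polynomials in $Y$, are holomorphic $\SL_2(\ZZ)$-invariant functions with expansions in $\ls\ZZ q$.
These polynomials are thus $\Psi_k(j,Y)$ and $\Theta_k(j,Y)$ respectively, for some $\Psi_k,\Theta_k \in \ZZ[X,Y]$.
Counting poles at $q=0$ shows that $\Psi_k$, which is monic of degree $\#\cT_M$ in $Y$, has total degree $\#\cT_M$.
Putting $Y=j \circ g$ in the second polynomial gives
\begin{equation} \label{eqn:lagrange}
f_{k,g} \cdot \partial_Y\Phi_M(j,j \circ g) = \Theta_k(j,j \circ g) \qquad (g \in \cM_M).
\end{equation}

If $\Phi_M(j(\tau),Y)$ has a repeated root, then, by \eqref{eqn:Phi}, $\tau$ is fixed by a non-scalar rational matrix, so $j(\tau)$ is CM.
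We may therefore define
\[ \lambda_k = \Theta_k(s_1,s_2)/\partial_Y\Phi_M(s_1,s_2) \in L \qquad (k=2,4,6). \]
For any $\iota$, $\tau_1$ and $g$ as in (ii), equation \eqref{eqn:lagrange} gives $\lambda_k^\iota=f_{k,g}(\tau_1)$.
In particular, $\Psi_k(s_1,\lambda_k)=0$, and $\lambda_4\lambda_6 \neq 0$ because $s_1,s_2 \notin \{0,1728\}$.
Put
\[ \alpha = \frac{s_1\lambda_6}{(s_1-1728)\lambda_4}, \qquad \beta = \frac{\lambda_2}{M^3(s_1-1728)}. \]

\medskip

\emph{Heights.}
If $\iota$ is non-archimedean, then $\Psi_k(s_1,\lambda_k)=0$ implies that $\abs{\lambda_k^\iota} \leq \max\{1,\abs{s_1^\iota}\}$.
If $\iota$ is archimedean, we may compute $\lambda_k^\iota$ using $\tau_1 \in \cF$ and $g \in \cT_M$.
Then $\abs{J_g} \leq M$ and $\Imag(g\tau_1) \geq 1/(2M)$, so
\[ \abs{E_k(g\tau_1)} \ll 1+\sum_{\nu \geq 1}\nu^6e^{-\pi\nu/M} \ll M^7. \]
On $\cF$, the $E_k$ are bounded and $\abs\Delta^{-1} \ll \max\{1,\abs j\}$.
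Hence $\abs{\lambda_k^\iota} \ll M^{13}\max\{1,\abs{s_1^\iota}\}$.
Summing over $\iota$ gives $h(\lambda_k) \leq h(s_1)+O(\log 2M)$, and the bounds for $\alpha$ and $\beta$ follow.

\medskip

\emph{The relations.}
In the situation of (ii), substituting $\lambda_k^\iota=f_{k,g}(\tau_1)$ into the definitions gives
\[ \alpha^\iota Y_1 = J_g(\tau_1)Y_2, \qquad \beta^\iota Y_1 = E_{2,g}(\tau_1) \]
at the given point.
Consequently,
\begin{equation} \label{eqn:Lambda}
\Lambda^\iota = Y_2\bigl( J_g(\tau_1)Z_2-Z_1-E_{2,g}(\tau_1) \bigr) = \frac{\kappa c\,Y_2}{c\tau_1+d}.
\end{equation}
Squaring, and using $\alpha^\iota Y_1=J_g(\tau_1)Y_2$ again, proves (ii).

In the situation of (i), choose an embedding of $\ZZ[\zeta_M]$ in $\CC_\iota$ and an $M$-th root of $q_1$.
These define an evaluation homomorphism $\ls{\ZZ[\zeta_M]}{q^{1/M}} \otimes \QQ \to \CC_\iota$.
Applying it to \eqref{eqn:Phi}, we find $g=\smat ab0d \in \cT_M$ such that $j(q_2)=j(\zeta_d^bq_1^{a/d})$.
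Both arguments are small, so $q_2=\zeta_d^bq_1^{a/d}$.
Applying it to \eqref{eqn:lagrange}, we see that $f_{k,g}$ evaluates to $\lambda_k^\iota$.
As before, we obtain $\alpha^\iota Y_1=(a/d)Y_2$ and $\beta^\iota Y_1=(a/d)Z_2-Z_1$, and so $\Lambda^\iota=0$.
\end{proof}

\subsection{Relations from two isogenies}

The constant $\kappa$ is transcendental.
We remove it by comparing the two isogenies.

\begin{proposition} \label{relations}
Let $s$ be a modular point of level $(M,N)$, defined over a number field $L$ of degree $D$.
There is a set $\cQ$ of at most $D+1$ non-constant polynomials in $L[\underline Y]$, of degree at most $6$ and height $O(h(s)+\log 2MN)$, with the following property.
If $\iota$ is an embedding of $L$ and $s^\iota=(j(q_1),\dotsc,j(q_n))$ with all $q_i$ small, then some $Q \in \cQ$ satisfies
\[ Q^\iota\bigl(W(q_1),E_2(q_1),\dotsc,W(q_n),E_2(q_n)\bigr) = 0. \]
\end{proposition}

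\begin{proof}
Apply Lemma~\ref{one-isogeny} to the two equations \eqref{eqn:modular}.
We obtain numbers $\alpha$, $\alpha'$ and polynomials $\Lambda$, $\Lambda'$, which we write in the variables with indices $i_1,i_2$ and $i_3,i_4$ respectively.
Put $\Lambda$ into $\cQ$.
This deals with all non-archimedean embeddings.

Let $\iota$ be an archimedean embedding for which the small $q_i$ exist.
They are then unique, and $q_i=e^{2\pi\ii\tau_i}$ for some $\tau_i \in \cF$.
By Lemma~\ref{entries}, we have $\tau_{i_2}=g\tau_{i_1}$ and $\tau_{i_4}=g'\tau_{i_3}$, where $g \in \cM_M$ and $g' \in \cM_N$ have lower left entries $c=O(M^2)$ and $c'=O(N^2)$.
If $c=0$, then $\Lambda$ already serves for $\iota$.
Otherwise, add to $\cQ$ the polynomial
\[ Q = Mc'^2\alpha'\,Y_{i_3}Y_{i_4}\Lambda^2-Nc^2\alpha\,Y_{i_1}Y_{i_2}\Lambda'^2. \]
It has the required degree, height and vanishing by Lemma~\ref{one-isogeny}.
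It is non-constant because, for $i \in \{i_3,i_4\} \setminus \{i_1,i_2\}$, the variable $Z_i$ occurs in the second term but not in the first.
\end{proof}

\section{Proof of the main theorems} \label{sec:proofs}

\subsection{The auxiliary polynomial} \label{subsec:aux}

The point of the next lemma is that the bound for the height of $P$ \emph{decreases} as its degree grows.

\begin{lemma} \label{auxiliary}
There is a constant $c_1$, depending only on $n$, with the following property.
Let $L$ be a number field of degree $D$, let $z_0 \in L$, and let $\cQ \subset L[\underline Y]$ be a set of at most $D+1$ non-constant polynomials of degree at most $6$.
Let $H \geq 1$ be an upper bound for the heights of $z_0$ and of the elements of $\cQ$.
Then, for each integer $\ell \geq c_1D$, there is a non-zero $P \in \ZZ[X,\underline Y]$ such that every $Q \in \cQ$ divides $P(z_0,\underline Y)$ and
\[ \deg P \leq \ell, \qquad h(P) \ll D^2H/\ell. \]
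\end{lemma}

\begin{proof}
Rename the variables $\underline Y$ as $T_1,\dotsc,T_{2n-1},T$.
Let $Q \in \cQ$ have degree $\delta$.
Its homogeneous part of degree $\delta$ is non-zero at $(a_1,\dotsc,a_{2n-1},1)$ for some $a_i \in \{0,\dotsc,6\}$.
After the substitution $T_i \mapsto T_i+a_iT$, the polynomial $Q$ becomes a scalar multiple of $T^\delta-R$, where $\deg R \leq \delta$, $\deg_TR<\delta$ and $h(R) \ll H$.

Let $P$ be a polynomial of degree at most $\ell$ with unknown coefficients.
Make the same substitution in $P(z_0,\underline Y)$ and take the remainder on division by $T^\delta-R$.
This is done by applying $\ell$ times the linear operator which replaces one factor $T^\delta$ by $R$ in each monomial divisible by $T^\delta$, and fixes the other monomials.
The operator does not increase total degrees, so the remainder has at most $6(\ell+1)^{2n-1}$ coefficients.
Each is a linear form in the coefficients of $P$, and we require them all to vanish.

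Let $\norm\cdot_\iota$ denote the sum of the absolute values of the coefficients of a polynomial if $\iota$ is archimedean, and their maximum otherwise.
Our operator multiplies $\norm\cdot_\iota$ by at most $\max\{1,\norm R_\iota\}$.
So, at $\iota$, the coefficients of the linear forms are bounded by
\[ \bigl( e_\iota\max\{1,\abs{z_0^\iota}\}\max\{1,\norm R_\iota\} \bigr)^\ell, \]
where $e_\iota=7$ if $\iota$ is archimedean and $e_\iota=1$ otherwise.
The forms therefore have height $O(\ell H)$.

Taking all $Q \in \cQ$ together, we have $A \ll D\ell^{2n-1}$ equations in $B=\binom{\ell+2n+1}{2n+1} \gg \ell^{2n+1}$ unknowns.
Thus $DA/B \ll D^2/\ell^2$.
If $c_1$ is large enough, Theorem~\ref{siegel} applies and gives $h(P) \ll (D^2/\ell^2) \cdot \ell H$.
\end{proof}

\subsection{The height bound} \label{subsec:height}

\begin{proposition} \label{height}
Let $s \in C(\Qbar)$ be a modular point of level $(M,N)$ and let $D=[K(s):\QQ]$.
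Then $h(s) \ll D^{16n+4}+\log MN$.
\end{proposition}

\begin{proof}
We may ignore finitely many points, so we assume that $s$ is a smooth point to which Lemma~\ref{parameter} applies and that $z(s) \neq 0,\infty$.
Any two non-constant functions on a curve have comparable heights, so
\begin{equation} \label{eqn:comparable}
h(z(s)) \ll 1+h(s), \qquad h(s) \ll 1+h(z(s)).
\end{equation}
Put $L=K(s)$ and $H=1+h(s)+\log MN$, and let $\cQ$ be given by Proposition~\ref{relations}.
For an integer $\ell \geq c_1D$ to be chosen below, Lemma~\ref{auxiliary} with $z_0=z(s)$ gives a polynomial $P$ with $h(P) \ll D^2H/\ell$.
By Proposition~\ref{zero-estimate},
\[ \phi = P(t^m,\underline F) = at^k+(\text{higher terms}) \in \ps{\cO_K}{t}, \qquad a \neq 0, \quad k \ll \ell^{8n+2}. \]

For an embedding $\iota$ of $L$, put $\rho_\iota=\min\{1,\abs{z(s)^\iota}^{1/m}\}$.
If $\rho_\iota<r_\iota$, then \emph{$\phi^\iota$ has a zero $\xi$ with $\abs\xi=\rho_\iota$}.
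Indeed, take $\xi$ as in Lemma~\ref{parameter}.
By Proposition~\ref{relations}, $Q^\iota(\underline F^\iota(\xi))=0$ for some $Q \in \cQ$.
Since $\xi^m=z(s)^\iota$ and $Q$ divides $P(z(s),\underline Y)$, we get $\phi^\iota(\xi)=0$.

If $\iota$ is non-archimedean, it follows that
\begin{equation} \label{eqn:finite}
\abs{a^\iota} \leq \rho_\iota.
\end{equation}
For $\rho_\iota=1$, this holds because $a$ is integral.
For $\rho_\iota<1$, it follows from $\xi^{-k}\phi^\iota(\xi)=0$ and the integrality of the higher coefficients.

Now let $\iota$ be archimedean.
Let $\norm P$ be the sum of the absolute values of the coefficients of $P$, so that $\log\norm P \leq h(P)+O(\ell)$.
On the circle $\abs t=r$, we have $\abs{t^{-k}\phi^\iota(t)} \leq 2^\ell\norm Pr^{-k}$.
By the maximum principle, this is also a bound for $\abs{a^\iota}$.
If $\rho_\iota<r$, Jensen's formula improves the bound by a factor $\rho_\iota/r$.
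In either case,
\begin{equation} \label{eqn:infinite}
\abs{a^\iota} \leq 2^\ell\norm Pr^{-k-1}\rho_\iota.
\end{equation}

We have $\frac1D\sum_\iota\log\rho_\iota=-h(1/z(s))/m=-h(z(s))/m$.
So \eqref{eqn:finite}, \eqref{eqn:infinite} and the product formula for $a$ yield
\[ h(z(s))/m \leq h(P)+O(\ell+k). \]
By \eqref{eqn:comparable}, there is a constant $c_2$, independent of $s$ and $\ell$, such that
\[ h(s) \leq c_2\bigl( D^2H/\ell+\ell^{8n+2} \bigr). \]
Choose $\ell=\lceil\max\{c_1,2c_2\}\rceil D^2$.
Then $h(s) \leq H/2+O(D^{16n+4})$, which proves the proposition.
\end{proof}

\subsection{Proof of the bound for Galois orbits}

We now prove Theorem~\ref{bounds}.
Put $T=\max\{M,N\}$ and $D=[K(s):\QQ] \ll [\QQ(s):\QQ]$.
By Theorem~\ref{isogeny} and Proposition~\ref{height},
\[ T^{1/2} \ll D\bigl( D^{16n+4}+\log T \bigr) \ll D^{16n+5}+DT^{1/4}. \]
Hence $T \ll D^{32n+10}$.
Substituting this back into Proposition~\ref{height} gives $h(s) \ll D^{16n+4}$. \qed

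\subsection{Proof of Zilber--Pink for curves which intersect infinity}

Finally, we prove Theorem~\ref{main}.
Let $s \in C$ lie on a special subvariety of codimension at least $2$.
Since $C$ is Hodge generic, $s$ is algebraic.
By Theorem~\ref{CM}, after discarding finitely many $s$, we may assume that every such subvariety through $s$ is strongly special.
Then $s$ satisfies \eqref{eqn:modular} for two different pairs of indices.
If one coordinate in either pair were CM, then both would be, and fixing these two coordinates would contradict our assumption.
So $s$ is modular.

Suppose that $C$ has infinitely many modular points.
We may assume that they all have the same indices $i_1,\dotsc,i_4$.
There are finitely many of each level, so $T=\max\{M,N\}$ is unbounded.
The restriction of $j$ to $\cF$ is definable in $\RR_{\mathrm{an},\exp}$, by its $q$-expansion.
Hence so is
\begin{multline*}
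\cZ = \bigl\{ (g,g',y) \in \GL_2^+(\RR)^2 \times \cF^n : \\
(j(y_1),\dotsc,j(y_n)) \in C,\ y_{i_2}=gy_{i_1},\ y_{i_4}=g'y_{i_3} \bigr\}.
\end{multline*}
By Theorem~\ref{bounds}, a modular point of level $(M,N)$ has $\gg T^{1/(32n+10)}$ conjugates over $K$.
By Lemma~\ref{entries}, these give points of $\cZ$ with distinct $y$, for which $g$ and $g'$ have integer entries of size $O(T^2)$.
Apply Theorem~\ref{counting} with $2\epsilon<1/(32n+10)$ and $T$ large.
We obtain a path in $\cZ$ along which $(g,g')$ is semialgebraic and $y$ takes uncountably many values.

Along this path, $(g,g')$ stays in a complex algebraic subset of $\GL_2(\CC)^2$ of dimension at most $1$.
For each $(g,g')$ in that subset, the equations $y_{i_2}=gy_{i_1}$ and $y_{i_4}=g'y_{i_3}$ define a subvariety of $(\PP^1)^n$ of dimension $n-2$, because the two pairs of indices are different.
The union of these subvarieties has dimension at most $n-1$.
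So some non-zero polynomial $R$ vanishes at every value of $y$ on the path.

All but countably many of these values are of the form $(\gamma_1\tau_1(p),\dotsc,\gamma_n\tau_n(p))$, with $p \in \tilde U$ and $\gamma \in \SL_2(\ZZ)^n$.
Therefore, for some $\gamma$, the holomorphic function $R(\gamma_1\tau_1,\dotsc,\gamma_n\tau_n)$ has uncountably many zeros on $\tilde U$, and so vanishes identically.
This contradicts Lemma~\ref{monodromy}. \qed

\end{document}
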